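\documentclass{article}
\usepackage{amssymb,amsmath}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{On the shortest recurrences for the sums of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\Large Summarium}
\end{center}
{\small
Euler's law obtains the sum $\sigma(n)$ of the divisors of $n$ from about
$\sqrt{8n/3}$ earlier values, one for each pentagonal number below $n$.
Two shorter laws were found in the nineteenth century. One runs over the
triangular numbers, with $\sqrt{2n}$ terms and constant coefficients. The
other runs over the squares, with $\sqrt n$ terms and coefficients linear in
$n$. This paper asks how far the shortening can go when the numbers subtracted
from $n$ are allowed to be arbitrary.

Three answers are proved. First, a recurrence whose coefficients have degree
at most $d$ in $n$ cannot make do with $c\sqrt n$ terms for any $c<4/(d+3)$,
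provided that either its coefficients are not enormous or the numbers
subtracted are not crowded. So Euler's order $\sqrt n$ is the right one, and
for linear coefficients the best constant is exactly $1$. Second, with no
proviso, no recurrence with constant coefficients has asymptotically wider
gaps than the triangular numbers, and none with linear coefficients has wider
gaps than the squares. Third, again with no proviso, every recurrence has at
least a constant times $\sqrt n/\log n$ terms. The proofs rest on the
behaviour of $\sum\sigma(n)q^n$ near $q=1$.}

\bigskip

1. Let $\sigma(n)$ be the sum of the divisors of $n$, and let $\sigma(n)=0$
for $n\le 0$. The following three laws are known:
\begin{align*}
\sum_{k\in\mathbb Z}(-1)^k\,\sigma\Big(n-\frac{3k^2-k}2\Big)&=0
&&\text{if $n$ is not of the form $(3k^2-k)/2$},\\
\sum_{k\ge0}(-1)^k(2k+1)\,\sigma\Big(n-\frac{k^2+k}2\Big)&=0
&&\text{if $n$ is not triangular},\\
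\sum_{k\in\mathbb Z}(n-5k^2)\,\sigma(n-k^2)&=0
&&\text{if $n$ is not a square}.
\end{align*}
The first is Euler's.\footnote{L. Euler, \emph{Observatio de summis
divisorum}, E243; translated by J. Bell, arXiv:math/0411587.} The second is
usually credited to Halphen and Glaisher, and the third belongs to the circle
of Liouville's formulas.\footnote{For the history see L. E. Dickson,
\emph{History of the theory of numbers}, vol.~I, ch.~X and vol.~II, ch.~XI.}
The first two come from the logarithmic derivatives of $\prod(1-q^n)$ and of
its cube. The third is the coefficient of $q^n$ in
$16\vartheta''-4E_2\vartheta'+E_2'\vartheta=0$, where
$\vartheta=\sum_{k\in\mathbb Z} q^{k^2}$, $E_2=1-24\sum\sigma(n)q^n$, and the
prime means $q\,d/dq$.\footnote{M. Kaneko and M. Koike, \emph{On modular forms
arising from a differential equation of hypergeometric type},
arXiv:math/0206022, Theorem 1(iv) in weight $1/2$.}

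2. Their lengths compare as follows.
\[
\begin{array}{llcc}
\text{numbers subtracted}&\text{coefficients}&\text{terms, asymptotically}
&\text{earlier values for }n=101\\ \hline
\text{pentagonal}&\text{constant}&\sqrt{8n/3}&16\\
\text{triangular}&\text{constant}&\sqrt{2n}&13\\
\text{square}&\text{linear}&\sqrt n&10
\end{array}
\]
For Euler's example $n=101$, the third law gives
\[
\begin{split}
\tfrac{101}2\,\sigma(101)={}&-96\cdot217-81\cdot98-56\cdot168-21\cdot108+24\cdot140\\
&+79\cdot84+144\cdot98+219\cdot38+304\cdot42+399\cdot1=5151,
\end{split}
\]
so that $\sigma(101)=102$. Many further recurrences have been constructed for
divisor sums and partitions, and some have been compared for
efficiency.\footnote{D. H. Lehmer, Bull. Amer. Math. Soc. \textbf{49} (1943),
150--156; J. A. Ewell, Proc. Amer. Math. Soc. \textbf{64} (1977), 214--218 and
\textbf{73} (1979), 169--172; V. Shevelev, arXiv:0903.1743; K. Gomez, K. Ono,
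H. Saad and A. Singh, arXiv:2411.16968; A. D. Christopher, arXiv:2510.01277;
W. Raji and H. Saad, arXiv:2607.28245.} I know of no earlier quantitative lower
bound for their length. The purpose here is to prove such bounds.

3. Let $S=\{s_0<s_1<\cdots\}$ be a set of non-negative integers. For $s\in S$
let $p_s$ be a complex polynomial of degree at most $d$, not all the $p_s$
being zero. I call these a \emph{recurrence of degree $d$ with scale $S$} if
\begin{equation}\label{rec}
\sum_{s\in S}p_s(n-s)\,\sigma(n-s)=0
\qquad\text{for every positive integer }n\notin S.
\end{equation}
Nothing is asked when $n\in S$, where Euler's law also needs a correction.
Finitely many other exceptions can be allowed by adding them to $S$ with
$p_s=0$. Write $S(x)$ for the number of $s\in S$ with $s\le x$, and $\|p\|$
for the largest modulus of a coefficient of $p$. The recurrence is
\emph{tame} if $\|p_s\|\le e^{o(\sqrt s)}$. It is \emph{spaced} if
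$s_{j+1}-s_j\ge(\log s_j)^{10}$ for all large $j$. The three laws of \S1 have
both properties.

4. The first result concerns the number of terms.

\medskip\noindent\textbf{Theorem A.} \emph{Every recurrence of degree $d$ which
is either tame or spaced satisfies
\[
\limsup_{x\to\infty}\frac{S(x)}{\sqrt x}\ge\frac4{d+3}.
\]
For $d=1$ equality is attained by the squares.}
\medskip

5. For constant coefficients this gives $4/3$, a little less than the
$\sqrt2$ of the triangular numbers. If a scale is measured by its gaps, the
exact constant can be found in this case too, and no hypothesis is needed.

\medskip\noindent\textbf{Theorem B.} \emph{Every recurrence of degree $0$ or $1$
satisfies
\[
\liminf_{j\to\infty}\big(\sqrt{s_{j+1}}-\sqrt{s_j}\big)\le
\begin{cases}1/\sqrt2&\text{if }d=0,\\ 1&\text{if }d=1.\end{cases}
\]
Equality is attained by the triangular numbers and by the squares
respectively.}
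\medskip

In particular, if $d=0$ and these differences tend to a limit, then
$S(x)\ge(\sqrt2-o(1))\sqrt x$.

6. The last result covers all recurrences, and shows among other things that
every scale is infinite.

\medskip\noindent\textbf{Theorem C.} \emph{There is $c_d>0$ such that every
recurrence of degree $d$ has $S(x)\ge c_d\sqrt x/\log x$ for all large $x$.}
\medskip

Let me say what is not proved. I expect that Theorem A needs no hypothesis,
and that its true constant is $\sqrt2$ for $d=0$ and $1$ for every $d\ge2$.
I have not been able to show either. Formulas valid only on a residue class of
$n$, or involving $\sigma(n/2)$ or other functions, lie outside the
definition in \S3.

7. All the proofs begin in the same way. We may delete the elements of $S$
that precede the first non-zero $p_s$ and then translate $S$. So assume
$s_0=0$ and $p_0\ne0$. For $n\in S$ let $-b_n$ be the value of the sum in
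\eqref{rec}. Put $L(t)=\sum\sigma(n)e^{-nt}$ and $\partial=d/dt$. The
recurrence says that, as a formal series in $e^{-t}$,
\begin{equation}\label{formal}
\sum_{s\in S}e^{-st}\big(b_s+p_s(-\partial)L(t)\big)=0.
\end{equation}
With $q=e^{2\pi i\tau}$ we have the classical transformation law
\begin{equation}\label{E2}
E_2\Big(\frac{a\tau+b}{c\tau+e}\Big)=(c\tau+e)^2E_2(\tau)+\frac{6c(c\tau+e)}{\pi i},
\qquad\begin{pmatrix}a&b\\c&e\end{pmatrix}\in SL_2(\mathbb Z).
\end{equation}
The case $\tau\mapsto-1/\tau$ gives $L=M-K$ for $\Re t>0$, where
\begin{equation}\label{MK}
M(t)=\frac{\pi^2}{6t^2}-\frac1{2t}+\frac1{24},\qquad
K(t)=\frac{4\pi^2}{t^2}\,L\Big(\frac{4\pi^2}t\Big).
\end{equation}
Let $m=d+3$ and
\[
Q_s(t)=t^{d+2}\big(b_s+p_s(-\partial)M(t)\big).
\]
This is a polynomial of degree less than $m$. If $p_0$ has degree $e$, the
coefficient of $t^{d-e}$ in $Q_0$ is $(e+1)!\,\pi^2/6$ times the leading
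coefficient of $p_0$. Hence $Q_0\ne0$.

8. We prove Theorem A first for tame recurrences. Suppose that
$S(x)\le(c+o(1))\sqrt x$ with $mc<4$. Tameness gives
$|b_s|\le e^{o(\sqrt s)}$, and therefore
$\sum(\|p_s\|+|b_s|)e^{-st}\le e^{o(1/t)}$ as $t\to0^+$. By \eqref{formal},
\[
R(t):=\sum_sQ_s(t)e^{-st}=t^{d+2}\sum_se^{-st}p_s(-\partial)K(t),
\]
so $|R(t)|\le e^{-(4\pi^2-o(1))/t}$. A series with so few exponents cannot be
this small, as we now show.\footnote{This principle is classical: see I. I.
Hirschman and J. A. Jenkins, \emph{On lacunary Dirichlet series}, Proc. Amer.
Math. Soc. \textbf{1} (1950), 512--517, who build on Mandelbrojt and
L. Schwartz. A related density theorem is in N. Lev and G. Reti,
arXiv:2101.04092, \S3. We need polynomial coefficients and the exact constant,
so the proof is given.} The function $R$ has polynomial growth at infinity.
Since $4\pi^2/t+wt\ge4\pi\sqrt w$, its Laplace transform
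$f(w)=\int_0^\infty R(t)e^{-wt}\,dt$ satisfies
\begin{equation}\label{decay}
|f(w)|\le e^{-(4\pi-o(1))\sqrt w}\qquad(w\to+\infty).
\end{equation}

9. For any $t_0\in(0,1]$,
\[
f(w)=\int_0^{t_0}R(t)e^{-wt}\,dt+
\sum_se^{-(s+w)t_0}\sum_{i<m}\frac{Q_s^{(i)}(t_0)}{(s+w)^{i+1}}.
\]
Thus $f$ is meromorphic in the plane, with poles only at the points $-s$, of
order at most $m$. Taking $t_0=|w|^{-1/2}$ gives $|f(w)|\le e^{O(\sqrt{|w|})}$
on the circles $|w|=\frac32,\frac52,\ldots$. The product
$P(w)=w\prod_{s>0}(1+w/s)$ satisfies, for large $|w|$,
\[
\log|P(w)|\le\log|w|+\int_1^\infty\frac{|w|\,S(x)}{x(x+|w|)}\,dx
\le(\pi c+o(1))\sqrt{|w|}.
\]
By the maximum principle, $G(z)=f(z^2)P(z^2)^m$ is an entire function of
exponential type. By \eqref{decay} and $mc<4$, it decays exponentially on the
real axis. Its Fourier transform is therefore analytic in a strip, and has
compact support by the Paley--Wiener theorem. Hence $G=0$, and so $R=0$. But
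$R(t)-Q_0(t)\to0$ as $t\to\infty$, and $Q_0$ is a non-zero polynomial. This
contradiction settles the tame case.

10. The rest of Theorem A follows from this statement: \emph{a spaced
recurrence with $S(x)=O(\sqrt x)$ is tame.}

Let $N=s_j$ be large, and put $\ell=\log N$, $k=\lfloor\ell^2\rfloor$,
$h=\ell^{10}/3$ and $I=[N+h,N+2h]$. For $s\le N$ put
$u_s(x)=(x-s)p_s(x-s)$ and $\mu_s=\max_I|u_s|$. Then
$N^{-C}\|p_s\|\le\mu_s\le N^C\|p_s\|$ with $C=C(d)$. For the integers
$n\in I$ the recurrence reads
\begin{equation}\label{onI}
\sum_{s\le N}u_s(n)\sum_{e\mid n-s}\frac1e=0.
\end{equation}
Let $\mu_r$ be the greatest of the $\mu_s$, and call $s$ \emph{large} if
$\mu_s>N^{-2}\mu_r$. I claim that more than $k$ elements are large.

Suppose not, and normalize $\mu_r=1$. The product of the $|s-r|$ over the
large $s\ne r$ is at most $\exp(\ell^3)$. By Chebyshev's estimates, some prime
$\varpi$ with $\ell^3<\varpi\ll\ell^3$ divides none of them. Choose a class
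$r'$ modulo $\varpi$ that contains no large $s$. Multiply \eqref{onI} by
$\overline{u_r(n)}$, sum over $n\equiv r$, and subtract the same sum over
$n\equiv r'\pmod\varpi$. There are three kinds of terms.

The $s$ that are not large contribute $O(h\ell/N)$.

If $s$ is large and $\varpi\nmid e$, each of the two sums of
$\overline{u_r}u_s$ over $n\equiv s\pmod e$ equals
$(\varpi e)^{-1}\int_I\overline{u_r}u_s+O(1)$, because a bounded polynomial of
bounded degree has bounded variation. The main terms cancel. Since $e\le2N$,
these terms contribute $O(k\ell)=O(\ell^3)$.

If $s$ is large and $\varpi\mid e$, only $s=r$ and the class $r$ occur. These
terms are non-negative, and $e=\varpi$ alone contributes
$\gg h/\varpi^2\gg\ell^4$.

The total cannot vanish, which proves the claim. Hence some $s_i$ with
$i\le j-k$ is large. With $M_j=\max_{i\le j}\|p_{s_i}\|$ we obtain
\[
\log M_j\le\log M_{j-k}+(2C+2)\ell=\log M_{j-k}+o(k).
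\]
Iteration gives $\log M_j=o(j)=o(\sqrt{s_j})$, and Theorem A is proved. So is
the case $d=1$ of Theorem B: a scale violating it would be spaced and would
have $\limsup S(x)/\sqrt x<1$.

11. For Theorem C, fix a large integer $N$ and put $k=S(N)$. Implied constants
here depend only on $d$. The equations \eqref{rec} with $n\le N$ form a linear
system in $(d+1)k$ unknowns, with integer coefficients at most $N^{d+2}$. By
Cramer's rule its solution space has a basis of integer vectors of size
$N^{O(k)}$, and one of these has $p_0\ne0$. Use that solution to form $b_s$
and $Q_s$ for $s\le N$.

The sum \eqref{formal}, restricted to $s\le N$, now contains only terms
$e^{-nt}$ with $n>N$, and their coefficients are at most $N^{O(k)}n^{d+2}$.
On the disc $|t-2/\sqrt N|\le1/\sqrt N$ we have $\Re t\ge1/\sqrt N$ and
$\Re(1/t)\ge\sqrt N/3$. So on this disc, by \eqref{MK},
\[
\Big|\sum_{s\le N}Q_s(t)e^{-st}\Big|\le N^{O(k)}e^{-\sqrt N}.
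\]
The operator $D=\prod_{s\in S,\,0<s\le N}(1+\partial/s)^m$ annihilates every
term except $Q_0$. By Cauchy's inequalities, $DQ_0$ obeys a bound of the same
form on the concentric disc of half the radius, and hence so do its
coefficients. On polynomials of degree less than $m$, each $1+\partial/s$ has
an inverse of norm $O(1)$, so the coefficients of $Q_0$ obey such a bound as
well. By \S7 one of them has modulus at least $\pi^2/6$. Therefore
$k\log N\gg\sqrt N$, which is Theorem C.

12. There remains the case $d=0$ of Theorem B. So far we have used only that
$K$ is small; now we shall use its first term. Suppose the theorem false.
Translate $S$ so that $s_0=1$, and put $\lambda_s=\pi\sqrt{2s}$. There is then
$\delta>0$ such that
\begin{equation}\label{sep}
|\lambda_s-\lambda_{s'}|\ge\pi+\delta
\quad\text{for all but finitely many pairs }s\ne s'.
\end{equation}
By \S10 the recurrence is tame. Write $a_s=p_s$ and $8s\,g_s=a_s+24b_s$, and
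put $A=\sum a_se^{-st}$ and $B=\sum 8s\,g_se^{-st}$. Then \eqref{formal} says
that $B=A(1-24L)=AE_2$, and \eqref{MK} turns this into
\[
A-\frac{3t}{\pi^2}A+\frac{t^2}{4\pi^2}B=24A\sum_{n\ge1}\sigma(n)e^{-4\pi^2n/t}.
\]
We transform this termwise by the formula
\[
\frac w{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-w^2/4t}e^{-st}\,dt=e^{-w\sqrt s}
\qquad(w>0)
\]
and its first two derivatives in $s$.\footnote{This is the device behind
Hardy's identity for $\sum r_2(n)e^{-w\sqrt n}$. The band-limited weights used
below follow A. E. Ingham, Math. Z. \textbf{41} (1936). The limit in \S16 is
modelled on S. J. Patterson, Acta Math. \textbf{136} (1976), and on the defect
measures of G\'erard and Tartar.} Tameness gives absolute convergence. Put
$w=-i\pi\sqrt2\,u$ and
\[
\alpha(u)=\sum a_se^{i\lambda_su},\qquad
\gamma(u)=\sum g_se^{i\lambda_su},\qquad
\rho(u)=i\sum\frac{3a_s-g_s}{\lambda_s}e^{i\lambda_su}.
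\]
By analytic continuation the result is, for all $\Im u>0$,
\begin{equation}\label{FE}
\alpha(u)-u^2\gamma(u)+u\rho(u)=24\sum_{n\ge1}\sigma(n)\frac u{u_n}\alpha(u_n),
\qquad u_n=\sqrt{u^2-8n},\quad\Im u_n>0.
\end{equation}

13. We measure the coefficients by
\[
H(y)=\sum_s(|a_s|^2+|g_s|^2)e^{-2\lambda_sy},
\]
and first show that $H(y)\to\infty$ as $y\to0$.

Otherwise $(a_s)$ and $(g_s)$ are square summable. Take $t=2\pi(y-ix)$ and let
$y\to0$. Then $yB\to0$ in $L^2[0,1]$. Also $A$ converges in $L^2[0,1]$ to the
boundary function of a non-zero element of the Hardy space, and that function
is non-zero almost everywhere. So $yE_2(x+iy)\to0$ in measure. Now let $a/c$
be a reduced fraction with $c\le1/(4\sqrt y)$, and let $|x-a/c|\le y$. A
modular substitution sending $a/c$ to $\infty$ takes $x+iy$ to height at
least $8$, where $|E_2|\ge\frac12$. By \eqref{E2},
$y|E_2(x+iy)|\ge4-6/\pi>2$. These intervals are disjoint and there are
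$\gg1/y$ of them in $[0,1]$, which is a contradiction.

14. From now on write $u=v+iy$ and
\[
\varphi=\alpha(u)-v^2\gamma(u),\qquad\psi=\alpha(u)-\gamma(u),\qquad
\omega(v)=\cos^2\frac{\pi v}2 .
\]
The $\lambda_s$ are separated. So the integral of $|\alpha|^2+|\gamma|^2$ over
any $v$-interval of length $1$ is $O(H(y))$, uniformly, and that of $|\rho|^2$
is $o(H(y))$ as $y\to0$. Also $(\Im u_n)^2\ge8n-v^2$. Hence \eqref{FE} gives,
for each fixed $U<4$,
\begin{equation}\label{first}
\varphi=24\frac u{u_1}\alpha(u_1)+\varepsilon,\qquad
\int_{-U}^U|\varepsilon|^2\,dv=o(H(y)).
\end{equation}
If $U<\sqrt8$, the first term is bounded and may be included in $\varepsilon$.

Let $F$ be one of $\gamma,\psi,\varphi$, and let $F_s(v)$ be respectively
$g_s$, $a_s-g_s$, $a_s-v^2g_s$. Call $W$ \emph{admissible} if it is entire of
exponential type at most $\pi+\delta$ and is $O(v^{-2})$ on the real axis, or
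$O(v^{-6})$ when $F=\varphi$. By \eqref{sep} and the Paley--Wiener theorem,
all but finitely many cross terms integrate to zero, and
\begin{equation}\label{diag}
\int_{\mathbb R}W|F|^2\,dv=\sum_se^{-2\lambda_sy}\int_{\mathbb R}W|F_s|^2\,dv+O(1).
\end{equation}
If the type is at most $\pi$, Poisson summation also gives
\begin{equation}\label{quad}
\int_{\mathbb R}W|F_s|^2\,dv=2\sum_{n\text{ odd}}W(n)|F_s(n)|^2 .
\end{equation}
Removable singularities are always filled in. Thus $\omega/(v^2-1)^2$ equals
$\pi^2/16$ at $\pm1$, and $\omega/(v^2-9)^2$ equals $\pi^2/144$ at $\pm3$.

15. Next, $H(y)$ grows at most like a power of $1/y$. The map $u\mapsto u_1$
is conformal and injective, with Jacobian $|u/u_1|^2$. Put $\kappa=\Im u_1/y$.
From $u_1^2=u^2-8$ we get
\begin{equation}\label{kappa}
\Re u_1=v/\kappa,\qquad(\kappa^2-1)(v^2/\kappa^2+y^2)=8,
\end{equation}
and so $\kappa^2\ge1+8/|u|^2$.

Take $F=\varphi$ and $W=\omega\cdot(10-v^2)(v^2-1)^{-2}(v^2-9)^{-2}$. Then
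\eqref{quad} is a positive combination of $|a_s-g_s|^2$ and $|a_s-9g_s|^2$,
while $W\le0$ for $v^2\ge10$. By \eqref{first} and \eqref{diag}, for small $y$,
\[
H(y)\ll\int_{v^2\le10}|u/u_1|^2\,|\alpha(u_1)|^2\,dv .
\]
In this range $\kappa\ge5/4$ and $u_1$ is bounded. Integrate in $y$ and change
variables to $u_1$. For $H_1(y)=\int_y^\infty H$ this gives
$H_1(y)\ll H_1(5y/4)+1$. Since $H(2y)\le H_1(y)/y$, the number
\[
\beta=\limsup_{y\to0}\frac{\log H(y)}{\log(1/y)}\ge0
\]
is finite.

16. We now pass to a limit in which the errors disappear. For $j=1,2,\ldots$
choose $y_j<e^{-j^2}$ with $H(y_j)\ge y_j^{-\beta+1/(2j)}$, and put
\[
\chi_j(y)=Z_j^{-1}\,y^{\beta-1}\min(y/y_j,\;y_j/y)^{1/j},
\]
where $Z_j$ is chosen so that $\int_0^1\chi_jH\,dy=1$. The integral converges
by the definition of $\beta$. The range $[y_j/2,y_j]$ shows that
$Z_j\gg y_j^{1/(2j)}$, so $\chi_j\to0$ uniformly on compact subsets of
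$(0,\infty)$. Consequently an error $o(H(y))$, integrated against $\chi_j$,
tends to zero. Moreover, for $\kappa\ge1$,
\begin{equation}\label{ratio}
\kappa^{1-\beta-1/j}\le\frac{\chi_j(y)}{\chi_j(\kappa y)}\le\kappa^{1-\beta+1/j}.
\end{equation}

Along a subsequence, the measures $\big(\int_0^1\chi_j|F|^2\,dy\big)\,dv$
converge vaguely to positive measures $\nu_F$ on $\mathbb R$, for
$F=\alpha,\gamma,\psi,\varphi$. We may also arrange that, for all real $p,q$,
\[
\int_0^1\chi_j(y)\sum_s|pa_s+qg_s|^2e^{-2\lambda_sy}\,dy
\longrightarrow|p\,\mathbf a+q\,\mathbf g|^2,
\]
where $\mathbf a,\mathbf g\in\mathbb C^2$ and $|\mathbf a|^2+|\mathbf g|^2=1$.
Put $J=(-\sqrt8,\sqrt8)$. For $0\ne v\in J$ put
$v^*=\operatorname{sgn}(v)\sqrt{v^2+8}$. The limits have four properties.

\medskip
(a) For admissible $W$ we have $\int W\,d\nu_F=\int W|\mathbf F|^2\,dv$, where
$\mathbf F$ is $\mathbf g$, $\mathbf a-\mathbf g$, $\mathbf a-v^2\mathbf g$ for
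$F=\gamma,\psi,\varphi$. If the type is at most $\pi$, this equals
$2\sum_{n\text{ odd}}W(n)|\mathbf F(n)|^2$. This follows from \eqref{diag} and
\eqref{quad}; the uniform bound on unit intervals controls the tails.

(b) On $J$ we have $\nu_\varphi=0$, by the remark after \eqref{first}. Hence
$\nu_\alpha=v^4\nu_\gamma$ and $\nu_\psi=(v^2-1)^2\nu_\gamma$ on $J$.

(c) For bounded Borel functions $\Phi$,
\[
\int_{\sqrt8<|v|<4}\Phi\,d\nu_\varphi
=576\int_{J\setminus\{0\}}\Phi(v^*)\Big(\frac v{v^*}\Big)^{\beta-1}v^4\,d\nu_\gamma .
\]
If $\beta>1$, then also $\nu_\varphi(\{\pm\sqrt8\})=0$. For the formula it is
enough to take $\Phi$ continuous with compact support in $\sqrt8<|v|<4$. Insert
\eqref{first} and change variables to $u_1$; the Jacobian absorbs $|u/u_1|^2$.
As $u\to v^*$ we have $u_1\to v$ and $\kappa\to v^*/v$ by \eqref{kappa}, so
\eqref{ratio} and (b) give the formula. As $u\to\pm\sqrt8$ we have $u_1\to0$
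and $\kappa\to\infty$, so the same change of variables and \eqref{ratio} give
the second assertion.

(d) On any open set where $\xi$ and $\zeta$ are positive continuous functions,
\[
\frac{(v^2-1)^2}{\xi+\zeta}\,\nu_\gamma\le\frac{\nu_\psi}\xi+\frac{\nu_\varphi}\zeta .
\]
This is Cauchy's inequality applied to $(v^2-1)\gamma=\psi-\varphi$.
\medskip

17. One elementary estimate is needed. For $v\in J$ write $z=v^2$ and
$r=9\,\omega(v^*)/\omega(v)$, so that $r=1$ at $z=1$. Then
\begin{equation}\label{r}
r\ge1\quad(1\le z<8),\qquad\frac9{16}\le r\le\frac9{z+8}\quad(0<z\le1).
\end{equation}
Indeed, for $1<v<\sqrt8$ convexity gives $(v-1)/3\le v^*-3\le1$, and so
\[
3\sin\frac{\pi(v^*-3)}2\ge3\sin\frac{\pi(v-1)}6\ge\sin\frac{\pi(v-1)}2>0 .
\]
For $0<v<1$ the product for the cosine gives
$\frac\pi4(1-z)\le\cos\frac{\pi v}2\le1-z$. The number
$x=3-v^*=(1-z)/(3+v^*)$ lies between $(1-z)/6$ and $(1-z)/(2v^*)$. It is less
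than $\frac13$, so $\frac32x\le\sin\frac{\pi x}2\le\frac\pi2x$. These
inequalities give $\frac34\le\sqrt r\le3/v^*$.

18. Suppose first that $\beta\le5/4$. Consider
\[
X=\int\frac{\omega\cdot(v^2-7)}{(v^2-1)^2(v^2-9)^2}\,d\nu_\varphi
+\frac1{20}\int\frac{\omega}{v^2-1}\,d\nu_\psi
-\frac14\int\frac{\omega\cdot(2v^2-1)}{(v^2-1)^2}\,d\nu_\gamma .
\]
With $\mathbf e=(\mathbf a-\mathbf g)/8$, property (a) gives
\[
X=\pi^2\Big(\frac{|\mathbf e-\mathbf g|^2}{18}-\frac32|\mathbf e|^2
-\frac{|\mathbf g|^2}{16}\Big)<0,
\]
because $|\mathbf e-\mathbf g|^2\le
(\frac23+16)(\frac32|\mathbf e|^2+\frac1{16}|\mathbf g|^2)$.

On the other hand, outside $J$ apply (d) with $\xi=20/(v^2-1)$ and
$\zeta=2(v^2-7)$. There we have
\[
\xi+\zeta\le2v^2-3\le\frac{4(v^2-1)^2}{2v^2-1},\qquad(v^2-9)^2\le(v^2-7)^2 .
\]
So the part of $X$ outside $J$ is at least half of the first integral. Discard
from that integral everything outside $\sqrt8<|v|<4$, and use (b) and (c):
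\[
X\ge\int_J\frac\omega{(z-1)^2}\Big(\frac{(z-1)^3}{20}-\frac{2z-1}4+Y\Big)d\nu_\gamma,
\qquad Y=32r\Big(\frac v{v^*}\Big)^{\beta-1}\frac{z^2(z+1)}{(z+7)^2},
\]
with $Y=0$ at $v=0$. For $z\le2/5$ the bracket is at least
$-\frac1{20}+\frac1{20}=0$. For $2/5\le z<8$ we have
\[
r\ge\frac9{16},\qquad\Big(\frac v{v^*}\Big)^{\beta-1}\ge21^{-1/8}>\frac23,
\qquad\frac{z+1}{(z+7)^2}\ge\frac1{40}.
\]
Hence $Y\ge\frac3{10}z^2$, and the bracket is at least
$\frac1{20}(z-1)^3+\frac14(z-1)^2+\frac1{20}z^2\ge0$. Thus $X\ge0$, a
contradiction.

19. Therefore $\beta>5/4$, and $\theta=3^{1-\beta}$ is less than $7/8$. By (a),
\begin{equation}\label{zero}
\int\frac{\omega\,d\nu_\varphi}{(v^2-1)^2(v^2-9)}
+\frac18\int\frac{\omega\,d\nu_\psi}{(v^2-1)^2}
-\theta\int\frac{\omega\,d\nu_\gamma}{v^2-1}=0,
\end{equation}
since the contributions of $\pm1$ to the first two terms cancel and all other
contributions vanish. Outside $J$ apply (d) with $\xi=8$ and
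$\zeta=(v^2-1)/\theta-8>0$. The part of \eqref{zero} outside $J$ is then at
least $\int V\,d\nu_\varphi$ over the same set, where
\[
V=\frac{(1-\theta)\,\omega}{(v^2-1)(v^2-9)(v^2-1-8\theta)} .
\]
By (c), the range $\sqrt8\le|v|<4$ of this integral equals
$\theta\int_J\omega\,T\,(z-1)^{-1}\,d\nu_\gamma$, with
\[
T=r\cdot\frac{8z}{z+7}\cdot\Big(\frac{3v}{v^*}\Big)^{\beta-1}
\cdot\frac{8(1-\theta)z}{z+7-8\theta},
\]
and $T=0$ at $v=0$. Using (b) for the part of \eqref{zero} inside $J$, we find
\[
0\ge\int_J\omega\Big(\frac18+\theta\,\frac{T-1}{z-1}\Big)d\nu_\gamma
+\int_{|v|\ge4}V\,d\nu_\varphi .
\]
The last three factors of $T$ increase with $z$ and equal $1$ at $z=1$. By
\eqref{r}, therefore, $T\ge1$ for $z\ge1$, while for $z\le1$
\[
T\le\frac{72z}{(z+7)(z+8)}\le1 .
\]
Both integrands are thus non-negative, and they vanish only at odd integers.
It follows that $\nu_\gamma$ is carried within $J$ by $\pm1$, and that
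$\nu_\varphi$ is carried within $|v|\ge4$ by the odd integers. By (b) and (c),
the whole of $\nu_\varphi$ is carried by the odd integers.

20. This is what really happens for the triangular numbers. But our scale has
wider gaps than theirs, so the function
\[
W(v)=\omega(v)\Big(\frac{\sin(\delta v/6)}v\Big)^6
\]
is still admissible. It vanishes at the odd integers and is positive almost
everywhere. By (a),
\[
0=\int W\,d\nu_\varphi=\int W\,|\mathbf a-v^2\mathbf g|^2\,dv .
\]
Hence $\mathbf a=\mathbf g=0$, contrary to $|\mathbf a|^2+|\mathbf g|^2=1$.
This completes the proof of Theorem B.

\end{document}
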